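\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\reccr}[1]{\overline{\mathrm{cr}}(#1)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that the Rectilinear Crossing Number\\ of $K_{10}$ is $62$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\it ``Simplify, simplify.''}\\
Henry David Thoreau
\end{center}

\begin{abstract}
Place ten points in the plane, no three on a line, and join every two by a
segment. Singer showed in 1971 that this can be done with only 62 crossings,
and in 2000 Brodsky, Durocher, and Gethner showed, by a long case analysis,
that it cannot be done with fewer. Later proofs rest on computer enumeration
or on general theorems about $k$-edges. We prove the lower bound from scratch
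with three short observations: a double count, a look at the convex hull, and
a look at the two middle points in each direction. No induction is used, nor
any information about $K_9$. We also give a drawing with 62 crossings that can
be checked without a picture.
\end{abstract}

\section{Introduction and History}

The question of how to draw a complete graph with straight edges and few
crossings becomes difficult surprisingly early. Guy \cite{Gu72} answered it
for up to nine vertices, and Singer \cite{Si71} narrowed the answer for ten
vertices to 61 or 62. Nearly thirty years passed before Brodsky, Durocher, and
Gethner \cite{BDG01} ruled out 61. They analysed the optimal drawings of $K_9$
as systems of nested triangles, and then counted crossings, case by case, as a
tenth vertex is added. Aichholzer, Aurenhammer, and Krasser \cite{AAK02}
reached the same value by a computer enumeration of order types.

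\begin{definition}
A {\bf rectilinear drawing} of $K_n$ consists of $n$ points in the plane, no
three collinear, and all the segments between them. A {\bf crossing} is a pair
of segments whose interiors meet. The least number of crossings in such a
drawing is the {\bf rectilinear crossing number} $\reccr{K_n}$.
\end{definition}

One may also forbid three segments to share an interior point, as in
\cite{BDG01}. A small perturbation achieves this and preserves the crossings.

\subsection{Some General Results}

Let $E_k$ be the number of edges whose line has at most $k$ of the points on
one of its sides. Lov\'asz, Vesztergombi, Wagner, and Welzl \cite{LVWW04} and,
independently, \'Abrego and Fern\'andez-Merchant \cite{AF05} expressed the
number of crossings in terms of the $E_k$, and proved that
\begin{equation}\label{equ:general}
E_k\geq 3\binom{k+2}{2}\qquad\text{for } k<\frac{n-2}{2}.
\end{equation}
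Aichholzer, Garc\'{\i}a, Orden, and Ramos gave two inductive proofs of
(\ref{equ:general}). The first moves points until the convex hull is a
triangle \cite{AGOR07}. The second constructs a special triple of hull
vertices, called a simplicial half-net \cite{AGOR09}.

\subsection{Back to Ten Points}

For $n=10$, inequality (\ref{equ:general}) accounts for only 60 crossings. The
last two come from improving $E_3\geq30$ to $E_3\geq32$. This is the older
fact that ten points have at most 13 halving lines; see \cite{AAHSW98}. It
follows from the strengthening of (\ref{equ:general}) in \cite{AGOR07}, which
is proved by a rotation argument with several cases. It also follows from
$E_2\geq18$ and an inequality for halving lines due to \'Abrego, Cetina,
Fern\'andez-Merchant, Lea\~nos, and Salazar \cite[Section 4]{ACFLS12}. They
deduce that inequality from their Central Theorem, whose proof rearranges an
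allowable sequence, sorts its transpositions into six classes, and counts the
edges of an auxiliary bipartite graph.

The route of \cite{ACFLS12} is the closest to ours, and the inequalities we
pass through are all known. Our point is that for ten points they need none of
these general theorems. Any three hull vertices, with three further edges,
replace (\ref{equ:general}) and the induction behind it. A single paragraph
replaces the Central Theorem. No cited result is used in the proof.

\section{Outline of the proof that $\reccr{K_{10}}=62$}

\begin{enumerate}
\item A drawing of $K_{10}$ has exactly $7E_0+5E_1+3E_2+E_3-90$ crossings.
\item Edges near the convex hull give $E_0\geq3$, $E_1\geq9$, and $E_2\geq18$.
\item At most 27 edges remain, and at most half of them split the other eight
points evenly. Hence $E_3\geq32$, and there are at least 62 crossings.
\item Doubling four vertices in a drawing of $K_6$ gives a drawing of $K_{10}$
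with at most 62 crossings.
\end{enumerate}

\section{Edge Counting Toolbox}

\subsection{Definitions}

Fix a rectilinear drawing of $K_{10}$. A set of four vertices is a {\bf convex
quadruple} if its convex hull is a quadrilateral. Crossings correspond
bijectively to convex quadruples, since two edges cross exactly when they are
the diagonals of such a quadrilateral.

The line through an edge divides the other eight vertices into groups of sizes
$j$ and $8-j$, where $0\leq j\leq4$. We call $j$ the {\bf level} of the edge.
Let $e_j$ be the number of edges of level $j$, so that $E_k=e_0+\dots+e_k$ and
$E_4=45$. A small perturbation changes neither levels nor crossings, so we
assume that no two edges are parallel.

\subsection{Three Lemmas}

The first lemma is the identity of \cite{LVWW04,AF05}, with its usual proof.

\begin{lemma}[Counting Lemma]\label{lem:count}
The drawing has $7E_0+5E_1+3E_2+E_3-90$ crossings.
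\end{lemma}

\begin{proof}
Let $c$ be the number of crossings. Count the ways to choose an edge and an
unordered pair of vertices separated by its line. An edge of level $j$
contributes $j(8-j)=16-(4-j)^2$. Of the $\binom{10}{4}=210$ quadruples, a
convex one contributes two choices, one for each diagonal, and any other
contributes three, one for each edge at its interior vertex. Thus
\[
16\cdot45-(16e_0+9e_1+4e_2+e_3)=2c+3(210-c).
\]
Hence $c+90=16e_0+9e_1+4e_2+e_3=7E_0+5E_1+3E_2+E_3$.
\end{proof}

\begin{lemma}[Hull Lemma]\label{lem:hull}
$E_0\geq3$, $E_1\geq9$, and $E_2\geq18$.
\end{lemma}

\begin{proof}
The nine edges at a vertex of the convex hull, in angular order, have levels
\begin{equation}\label{equ:fan}
0,\ 1,\ 2,\ 3,\ 4,\ 3,\ 2,\ 1,\ 0.
\end{equation}
Let $T$ be any set of three hull vertices. Only three edges have both ends in
$T$, so for $k\leq2$ at least $6(k+1)-3$ edges of level at most $k$ meet $T$.
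These numbers are 3, 9, and 15. It remains to find three edges of level at
most 2 that avoid $T$.

If there is a fourth hull vertex, then it has six edges of level at most 2,
and at least three of them avoid $T$. If there is not, take three sides of the
convex hull of the seven vertices inside the triangle $T$. The outer side of
each of their lines contains none of these seven vertices. It contains at most
two vertices of $T$, because the line passes through the interior of the
triangle.
\end{proof}

\begin{lemma}[Middle Pair Lemma]\label{lem:middle}
$e_4\leq e_3$.
\end{lemma}

\begin{proof}
The directions of unoriented lines form a circle. For a direction parallel to
no edge, draw the ten lines in that direction through the vertices. Call the
unordered pair of vertices on the fifth and sixth lines the {\bf middle pair};
it is the same from whichever end we count. As the direction turns, the order
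of the lines changes only when we pass the direction of an edge. If that edge
has level $j$, then its ends exchange places $j+1$ and $j+2$, counted from the
nearer end. So the middle pair changes only at edges of level 3, and just
before and just after an edge of level 4 it consists of the ends of that edge.
Now $e_4\geq2$, by (\ref{equ:fan}) at three hull vertices, and the directions
of the edges of level 4 cut the circle into $e_4$ arcs. The middle pairs near
the two ends of an arc are different, so each arc contains the direction of an
edge of level 3.
\end{proof}

\section{The Proof}

\subsection{Every Drawing Has at Least 62 Crossings}

\begin{theorem}\label{thm:lower}
$\reccr{K_{10}}\geq62$.
\end{theorem}

\begin{proof}
By the Middle Pair Lemma and the Hull Lemma,
\[
2e_4\leq e_3+e_4=45-E_2\leq27.
\]
Hence $e_4\leq13$ and $E_3=45-e_4\geq32$. By the Counting Lemma and the Hull
Lemma, the number of crossings is at least
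\[
7\cdot3+5\cdot9+3\cdot18+32-90=62.\qedhere
\]
\end{proof}

\subsection{A Drawing with 62 Crossings}

Singer's drawing, which is shown in \cite{BDG01}, would finish the proof. To
spare the reader a count of crossings in a figure, we build a drawing by
replacing points with close pairs along halving lines, a device used in
\cite{AF07}.

\begin{theorem}[Singer, \cite{Si71}]\label{thm:upper}
$\reccr{K_{10}}\leq62$.
\end{theorem}

\begin{proof}
Begin with the six points
\[
a=(0,4),\quad b=(-1,-1),\quad c=(1,-1),\qquad A=2a,\quad B=2b,\quad C=2c.
\]
They lie on three rays from the origin, and no three are collinear. A triangle
with one vertex on each ray has the origin in its interior, so a quadruple
that meets all three rays is not convex. The only convex quadruples are
therefore the trapezoids $\{A,a,B,b\}$, $\{A,a,C,c\}$, and $\{B,b,C,c\}$.

Keep $b$ and $c$, and replace each of the other four points by a pair of {\bf
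twins}:
\[
A^\pm=A\pm\epsilon(0,1),\quad a^\pm=a\pm\epsilon(1,4),\quad
B^\pm=B\pm\epsilon(1,2),\quad C^\pm=C\pm\epsilon(-1,2).
\]
For small $\epsilon>0$, the line through each pair of twins divides the other
eight points as in Table~\ref{tab:twins}, and every triple without a pair of
twins keeps the orientation of the original triple. In particular, no three of
the ten points are collinear.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Twins   & Line      & One side              & Other side \\ \hline
$A^\pm$ & $x=0$     & $a^-,\,b,\,B^+,\,B^-$   & $a^+,\,c,\,C^+,\,C^-$ \\
$a^\pm$ & $y=4x+4$  & $A^+,\,A^-,\,B^+,\,B^-$ & $b,\,c,\,C^+,\,C^-$ \\
$B^\pm$ & $y=2x+2$  & $A^+,\,A^-,\,a^+,\,a^-$ & $b,\,c,\,C^+,\,C^-$ \\
$C^\pm$ & $y=-2x+2$ & $A^+,\,A^-,\,a^+,\,a^-$ & $b,\,c,\,B^+,\,B^-$ \\ \hline
\end{tabular}
\caption{The four lines through twins}\label{tab:twins}
\end{table}

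A convex quadruple without a pair of twins comes from one of the three
trapezoids. There are $8+8+4=20$ of these.

For small $\epsilon$ no edge crosses the segment between two twins, since no
original point lies on a segment between two others. So if a convex quadruple
contains a pair of twins, then they form a side of the quadrilateral, and the
other two points lie on one side of their line. List all choices of a pair of
twins together with two points on one side of their line. The list has
$4\cdot2\cdot\binom42=48$ entries, and it includes every convex quadruple that
contains a pair of twins. Each of the six quadruples made of two pairs of
twins is listed at least once, by the table, and is listed twice if it is
convex. We can therefore delete one entry for each of the six without losing a
convex quadruple.

In total there are at most $20+48-6=62$ convex quadruples.
\end{proof}

\begin{theorem}[Brodsky, Durocher, and Gethner, \cite{BDG01}]
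$\reccr{K_{10}}=62$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\section{Optimal Drawings}

It is remarked in \cite{BDG01} that the two outermost hulls of an optimal
drawing of $K_{10}$ are triangles. This can be read off from the case of
equality.

\begin{corollary}
A rectilinear drawing of $K_{10}$ with 62 crossings has
$(e_0,\dots,e_4)=(3,6,9,14,13)$. Its convex hull is a triangle, and so is the
convex hull of the other seven vertices.
\end{corollary}

\begin{proof}
Equality in Theorem~\ref{thm:lower} forces $(E_0,E_1,E_2,E_3)=(3,9,18,32)$.
This gives the $e_j$, and $e_0=3$ says that the hull is a triangle. By the
proof of the Hull Lemma, 15 edges of level at most 2 meet this triangle, and
every side of the second hull is a further such edge. Since $E_2=18$, the
second hull has three sides.
\end{proof}

\section{Conclusion}

\subsection{Scope of the Argument}

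The gap between 61 and 62 closes because half of 27 is less than 14. The
argument is short for two reasons. Ten is small enough that the first two
hulls supply all the edges of low level that we need, and ten is even, so that
each direction has a middle pair. For larger $n$ the general theorems remain
the appropriate tool: in \cite{ACFLS12} they determine $\reccr{K_n}$ for all
$n\leq27$ and give $\reccr{K_n}\geq\frac{277}{729}\binom n4-O(n^3)$. We obtain
no new asymptotic bound.

\subsection{An Open Problem}

For odd $n$ each direction has a middle triple, within which several exchanges
can occur before its membership changes. Is there an argument as short as the
Middle Pair Lemma that gives the sharp bounds on halving lines for odd
$n\leq27$?

\section{Acknowledgments}

Besides the debts recorded above, the Hull Lemma borrows from
\cite{AGOR07,AGOR09} the count of edges at three hull vertices, and the
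observation that a surrounding triangle raises a level by at most two. The
rotating order in the Middle Pair Lemma is the circular sequence of Goodman
and Pollack \cite{GP80}. The inequality $e_4\leq e_3$, and the idea of
following the central positions of that sequence, are in \cite{ACFLS12}; our
proof treats directly the case of two central positions.

\end{document}
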